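\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\et}{\quad\mbox{and}\quad}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hlambda}{\widehat{\lambda}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\uw}{\mathbf{w}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uy}{\mathbf{y}}
\newcommand{\uz}{\mathbf{z}}

\begin{document}

\title[Simultaneous approximation]
{On simultaneous approximation to a real number, its square, and its cube:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roy proved that a real number of degree greater than three, its square and its
cube cannot be uniformly approximated by rational numbers with a common
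denominator with the exponent $\lambda_3\cong 0.4245$. We give a short proof
of this theorem, based on the linear relation between four points of $\bR^3$.
\end{abstract}

\maketitle

\section{Introduction}

Given $\xi\in\bR$ and an integer $n\ge 1$, let $\hlambda_n(\xi)$ denote, as in
\cite{BL}, the supremum of the real numbers $\lambda$ such that, for every large
$X$, some non-zero $(x_0,\dots,x_n)\in\bZ^{n+1}$ has $|x_0|\le X$ and
$|x_0\xi^i-x_i|\le X^{-\lambda}$ for $i=1,\dots,n$. Upper bounds for this
exponent go back to Davenport and Schmidt \cite{DS}, who applied them to
approximation by algebraic integers. Their bound for $n=2$ is optimal
\cite{R2004}. Those for $n\ge 3$ have been improved several times, see for
instance \cite{Ba,La,PR,R2008}.

We are concerned with $n=3$. Put $\gamma=(1+\sqrt5)/2$ and let
$\lambda_3\cong 0.4245$ be the smaller root of $T^2-\gamma^3T+\gamma$. Our
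purpose is to give a simpler proof of the following result of Roy
\cite[Theorem 1.2]{R2025}.

\begin{theorem}
\label{thm}
Let $\xi\in\bR$ with $[\bQ(\xi):\bQ]>3$, and let $c,\lambda>0$. If the system
\[
 |x_0|\le X,\quad \max_{1\le i\le 3}|x_0\xi^i-x_i|\le cX^{-\lambda}
\]
has a non-zero solution in $\bZ^4$ for every sufficiently large $X$, then
$\lambda<\lambda_3$.
\end{theorem}

The inequality $\lambda\le\lambda_3$ is the main theorem of the earlier paper
\cite{R2008}, so the task is to exclude $\lambda=\lambda_3$. Like Roy, we start
from the results of \cite{R2008}. Those that we need are stated in Section
\ref{sec:not}. No result of \cite{R2025} is assumed.

When $\lambda=\lambda_3$, the sequence of minimal points contains infinitely
many blocks whose growth is prescribed. The proof in \cite{R2025} then has three
stages. We keep this plan and replace the main argument at each stage.

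The first stage establishes algebraic relations within a block. Roy obtains
them from two auxiliary polynomial maps $\Psi_\pm\colon(\bR^4)^3\to\bR^4$. In
Section \ref{sec:alg}, we derive them directly from an identity which is
recorded, but not used, in \cite[\S4]{R2008}. The second stage shows that the
blocks follow one another without gaps. In place of the case analysis of
\cite[\S\S6--7]{R2025}, we obtain this in Section \ref{sec:alt} by estimating
a single integer. That argument also gives a lower bound for the norms of
certain points of $\bZ^2$. The third stage is the contradiction, which in
\cite[\S8]{R2025} requires a study of the directions of the error vectors of
the minimal points. With the lower bound at hand, it follows in Section
\ref{sec:final} from one more use of the same identity.

Section \ref{sec:C} presents this identity. Section \ref{sec:first} describes
the blocks, following \cite[\S5]{R2025}. Other ideas taken from that paper are
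credited where they occur.

\section{Notation and preliminaries}
\label{sec:not}

We assume throughout that the hypotheses of Theorem \ref{thm} hold with
$\lambda=\lambda_3$. The constants implied by $\ll$, $\gg$, $\asymp$ and $\cO$
may depend on $\xi$ and $c$, but never on the indices. We put
\[
 \lambda=0.42450\ldots,\quad
 \theta=\frac{1-\lambda}{\lambda}=1.35567\ldots,\quad
 \tau=\frac{\lambda}{\gamma}=0.26235\ldots
\]
The equation defining $\lambda_3$ amounts to $\theta-1/\theta=1/\gamma$, and so
\begin{equation}
\label{eq:exp}
 \lambda(1+\theta)=1,\quad \theta^2-1=\frac{\theta}{\gamma},\quad
 1+\theta-\theta^2=\frac{\theta}{\gamma^2},\quad \gamma-\theta=\tau.
\end{equation}

For $\ux=(x_0,\dots,x_n)\in\bR^{n+1}$ with $n\ge1$, we write $\norm{\ux}$ for
the maximum norm, and
\[
 \ux^-=(x_0,\dots,x_{n-1}),\quad \ux^+=(x_1,\dots,x_n),\quad
 L(\ux)=\max_{1\le i\le n}|x_0\xi^i-x_i|.
\]
Thus a point $A$ of $\bR^2$ is the pair $(A^-,A^+)$, and $L(A)=|\Delta A|$ where
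$\Delta A=A^+-\xi A^-$. The height $H(S)$ of a subspace $S$ of $\bR^4$ defined
over $\bQ$ is the norm of the exterior product of a basis of $S\cap\bZ^4$. Any
two such subspaces satisfy Schmidt's inequality \cite[Chap.~I, Lemma 8A]{Sc}
\begin{equation}
\label{eq:Schmidt}
 H(S\cap T)H(S+T)\ll H(S)H(T).
\end{equation}

Let $(\ux_i)_{i\ge1}$ be a sequence of minimal points for $\xi$ in the sense of
\cite[\S2]{R2008}. These are primitive points of $\bZ^4$ for which
$X_i=\norm{\ux_i}$ is strictly increasing, $L_i=L(\ux_i)$ is strictly
decreasing, and no non-zero $\ux\in\bZ^4$ has both $\norm{\ux}<X_{i+1}$ and
$L(\ux)<L_i$. The hypothesis gives
\[
 L_i\ll X_{i+1}^{-\lambda}.
\]
If $x_{i,0}$ denotes the first coordinate of $\ux_i$, we have
$\ux_i=x_{i,0}(1,\xi,\xi^2,\xi^3)+\cO(L_i)$. Hence $|x_{i,0}|\asymp X_i$ for
large $i$, and
\begin{equation}
\label{eq:wedge}
 \norm{\ux_i\wedge\ux_j\wedge\ux_k}\ll X_kL_iL_j \qquad (i<j<k).
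\end{equation}

Let $W_i=\langle\ux_{i-1},\ux_i\rangle_\bR$ for $i\ge2$, and let $I$ be the set
of those $i$ with $W_i\ne W_{i+1}$. For $i\in I$, the space $U_i=W_i+W_{i+1}$
has dimension $3$. If $i<j$ are consecutive elements of $I$, then
$W_{i+1}=W_j=\langle\ux_i,\ux_j\rangle_\bR$. So, if $h<i<j$ are consecutive in
$I$, then $(\ux_h,\ux_i,\ux_j)$ is a basis of $U_i$. Let $J$ be the set of
those $i\in I$ whose successor $j$ in $I$ has $U_j\neq U_i$. Finally, for
$\ux,\uy\in\bR^4$, put
\[
 C(\ux,\uy)=\big(\det(\ux^-,\ux^+,\uy^-),\,\det(\ux^-,\ux^+,\uy^+)\big).
\]
This is linear in $\uy$ and vanishes for $\uy=\ux$. We write
$C_{i,j}=C(\ux_i,\ux_j)\in\bZ^2$.

Apart from the bound $\lambda\le\lambda_3$ and the above setting, we use only
the following facts from \cite{R2008}.

\begin{proposition}
\label{not:prop}
\leavevmode
\begin{itemize}
\item[(i)] Each non-zero $A\in\bZ^2$ has $\norm{A}\gg L(A)^{-\lambda}$.
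\item[(ii)] For $i\ge2$, we have $H(W_i)\ll X_i^{1-\lambda}$ and
 $X_{i+1}\ll X_i^\theta$.
\item[(iii)] The sets $J$ and $I\setminus J$ are infinite.
\item[(iv)] If $i\in J$ and $j$ is its successor in $I$, then
 $X_i\ll X_{i+1}^{\theta/\gamma}$ and $X_j\ll X_{j+1}^{\theta(1-\lambda)}$.
\item[(v)] If $i<j$ are large consecutive elements of $I$, then $C_{i,j}$ and
 $C_{j,i}$ are non-zero.
\item[(vi)] For any $k<l$, we have
\[
 \norm{C_{k,l}}\ll X_lL_k^2,\quad L(C_{k,l})\ll X_kL_kL_l,\quad
 \norm{C_{l,k}}\ll X_lL_kL_l.
\]
\end{itemize}
\end{proposition}

In the numbering of \cite{R2008}, part (i) is Lemma 2.2, part (ii) is in
Lemma 3.1 and Corollary 5.3, and part (iii) is in Lemma 3.3 and Corollary 6.3.
Part (iv) is Corollary 5.3, in view of
$H(W_j)=H(W_{i+1})\ll X_{i+1}^{1-\lambda}$ and $\theta^2-1=\theta/\gamma$. For
(v), that corollary gives $C_{i,i+1}\neq0$, Lemma 4.2 shows that $C_{i,j}$ is a
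non-zero multiple of this point, and the equivalence
$C_{i,j}=0\Leftrightarrow C_{j,i}=0$ is noted at the start of \S5. Part (vi) is
Lemma 4.1.

We also need two remarks on points $A,B\in\bZ^2$. Since
$\det(A,B)=A^-\Delta B-B^-\Delta A$, we have
\begin{equation}
\label{eq:det1}
 |\det(A,B)|\le\norm{A}L(B)+\norm{B}L(A).
\end{equation}
If $A\neq0$ and $L(A)<1$, then $|A^-|\asymp\norm{A}\ge1$. So, for varying points
$A$ and $B$, the same formula gives
\begin{equation}
\label{eq:det2}
 |\det(A,B)|\asymp\norm{A}\,\norm{B}
 \quad\text{if $A\ne0$, $L(A)=o(1)$ and $L(B)\asymp\norm{B}$.}
\end{equation}

\section{The map $C$}
\label{sec:C}

For $A\in\bR^2$ and $\ux\in\bR^{n+1}$, we set
\[
 A*\ux=A^-\ux^+-A^+\ux^-\in\bR^n.
\]
Up to sign, this is the construction of \cite[Lemma 2.1]{R2008}. The first
formula below is the identity from \cite[\S4]{R2008} mentioned in the
introduction.

\begin{lemma}
\label{C:lemma}
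Let $\ux,\uy,\uz\in\bR^4$, and put $A=C(\ux,\uy)$ and $B=C(\uy,\ux)$. Then
\begin{align}
 A*\uy&=-B*\ux, \label{eq:id1}\\
 \det(A,C(\uz,\uy))&=-\det(B,C(\uz,\ux)), \label{eq:id2}\\
 \det(A*\ux,A*\uy,A*\uz)&=-\det(A,B)\det(A,C(\ux,\uz)). \label{eq:id3}
\end{align}
\end{lemma}

\begin{proof}
Cramer's relation between the four points $\ux^-,\ux^+,\uy^-,\uy^+$ of $\bR^3$
reads $A^-\uy^+-A^+\uy^-+B^-\ux^+-B^+\ux^-=0$, which is \eqref{eq:id1}. For
each $E\in\bR^2$, the definitions give
\[
 \det(\uz^-,\uz^+,E*\uy)=\det(E,C(\uz,\uy)).
\]
So \eqref{eq:id2} follows by applying $\det(\uz^-,\uz^+,\cdot\,)$ to
\eqref{eq:id1}. From \eqref{eq:id1}, we also get
\[
 (A*\ux)\wedge(A*\uy)=-(A*\ux)\wedge(B*\ux)=-\det(A,B)\,\ux^-\wedge\ux^+,
\]
and taking the exterior product with $A*\uz$ yields \eqref{eq:id3}.
\end{proof}

\begin{corollary}
\label{C:cor}
For $k<l$, we have
\[
 |x_{k,0}|\,L(C_{l,k})=|x_{l,0}|\,L(C_{k,l})+\cO(X_lL_k^2L_l).
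\]
\end{corollary}

\begin{proof}
The first coordinate of $A*\ux$ is $-x_0\Delta A+\cO(\norm{A}L(\ux))$. Compare
the first coordinates in \eqref{eq:id1} for $(\ux,\uy)=(\ux_k,\ux_l)$, and bound
the error terms by Proposition \ref{not:prop} (vi).
\end{proof}

\section{First step}
\label{sec:first}

We say that $h\in I$ is \emph{special} if $h\notin J$ while its successor in $I$
belongs to $J$. By Proposition \ref{not:prop} (iii), there are infinitely many
special indices. In the rest of the paper,
\[
 f<g<h<i<j
\]
are consecutive elements of $I$ with $h$ special and sufficiently large. We put
$X=X_h$, and $o(1)$ refers to $h\to\infty$. The two results of this section,
and the method of proof of the first, are essentially those of
\cite[Propositions 5.2 and 5.5]{R2025}.

\begin{proposition}
\label{first:prop}
We have
\[
 X_{g+1}\asymp X,\quad X_{h+1}\asymp X_i\asymp X^\theta,\quad
 X_{i+1}\asymp X_j\asymp X^\gamma,\quad X_{j+1}\asymp X^{\gamma\theta},
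\]
and $H(U_h)\asymp X^{\theta-1}$. Moreover, $g\in J$ and
$X^{1/\theta}\ll X_g\ll X^{\theta/\gamma}$.
\end{proposition}

\begin{proof}
For each $l\in I$, Schmidt's inequality \eqref{eq:Schmidt} gives
\begin{equation}
\label{eq:HU}
 X_lH(U_l)\ll H(W_l)H(W_{l+1}).
\end{equation}
If $k$ is the predecessor of $l$ in $I$, then $W_l=W_{k+1}$. So Proposition
\ref{not:prop} (ii) yields
\begin{equation}
\label{eq:up}
 H(U_l)^{1/\lambda}\ll\frac{X_{k+1}^\theta X_{l+1}^\theta}{X_l^{1+\theta}}
 \le\frac{X_{l+1}^\theta}{X_l}\ll X_{l+1}^{\theta-1/\theta}=X_{l+1}^{1/\gamma}.
\end{equation}
On the other hand, $U_h=U_i$ and $U_j$ have intersection $W_j$ and sum $\bR^4$,
so that $H(W_j)\ll H(U_h)H(U_j)$. With \eqref{eq:HU} for $l=j$, this gives
$X_j\ll H(U_h)X_{j+1}^{1-\lambda}$. By \eqref{eq:exp} and Proposition
\ref{not:prop} (ii) and (iv), we deduce that
\begin{equation}
\label{eq:down}
 H(U_h)^{1/\lambda}\gg\frac{X_j^{1+\theta}}{X_{j+1}^\theta}
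 \gg X_j^{\theta/\gamma^2}\ge X_{i+1}^{\theta/\gamma^2}
 \gg X_i^{1/\gamma}\ge X_{h+1}^{1/\gamma}.
\end{equation}
Therefore all the terms in \eqref{eq:down}, and in \eqref{eq:up} for
$(k,l)=(g,h)$, have the same order of magnitude. This proves the first
assertion, as $\lambda\theta/\gamma=\theta-1$.

For $l=g$, the estimate \eqref{eq:up} gives
$H(U_g)\ll X^{\lambda/\gamma}=o(H(U_h))$. Thus $U_g\ne U_h$, meaning that
$g\in J$. The bounds for $X_g$ now follow from Proposition \ref{not:prop} (ii)
and (iv).
\end{proof}

In particular, we have
\begin{equation}
\label{eq:L}
 L_g\ll X^{-\lambda},\quad L_h\ll X^{-\lambda\theta},\quad
 L_i\ll X^{-\lambda\gamma},\quad L_j\ll X^{-\lambda\gamma\theta}.
\end{equation}
We substitute these bounds into Proposition \ref{not:prop} (vi) and simplify
with \eqref{eq:exp}. This gives $\norm{C_{h,g}}\ll X_hL_gL_h\ll1$, as well as
upper bounds $\ll X^e$ with the following exponents $e$.
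\begin{equation}
\label{eq:table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
 (k,l)&\norm{C_{k,l}}&L(C_{k,l})&\norm{C_{l,k}}\\ \hline
 (h,i)&\theta(1-2\lambda)<0.205&-\tau&\theta-1-\tau\\
 (i,j)&\gamma(1-2\lambda)<0.245&-\tau&0\\
 (h,j)&\gamma-2\lambda\theta<0.468&\lambda\tau-1/\gamma<-0.506&\lambda\tau
\end{array}
\end{equation}
Here $\theta-1-\tau=0.0933\ldots$ and $\lambda\tau=0.1113\ldots$

\begin{corollary}
\label{first:cor}
For $(k,l)=(g,h)$ and for the three pairs in \eqref{eq:table}, we have
\begin{equation}
\label{eq:recip}
 L(C_{l,k})=|x_{l,0}/x_{k,0}|\,L(C_{k,l})+o(1).
\end{equation}
Moreover, $\norm{C_{h,g}}\asymp L(C_{h,g})\asymp1$ and
$\norm{C_{j,i}}\asymp L(C_{j,i})\asymp1$, while
\[
 L(C_{g,h})\asymp X_g/X=o(1) \et L(C_{i,j})\asymp X^{-\tau}.
\]
\end{corollary}

\begin{proof}
For these four pairs, we have $X_lL_kL_l\ll X^{\lambda\tau}$ and
$X_k\gg X^{1/\theta}$. Since $\lambda\tau<1/\theta$, Corollary \ref{C:cor} gives
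\eqref{eq:recip}. The points $C_{h,g}$ and $C_{j,i}$ lie in a fixed finite subset
of $\bZ^2\setminus\{0\}$, on which $L$ does not vanish. This proves the
estimates for these two points. The last two estimates then follow from
\eqref{eq:recip}, as $X_i/X_j\asymp X^{-\tau}$.
\end{proof}

\section{A set of algebraic relations}
\label{sec:alg}

The relations found in the next proof are those of
\cite[Corollary 7.3]{R2025}, and its first two paragraphs follow the ideas of
\cite[Lemmas 6.1 and 7.1]{R2025}. The last two paragraphs replace the use of the
maps $\Psi_\pm$.

\begin{proposition}
\label{alg:prop}
There are a primitive point $A\in\bZ^2$ and non-zero integers $u,v$ with
\[
 C_{h,i}=uA,\quad C_{i,j}=vA \et |u|\asymp|v|.
\]
Moreover, we have $\norm{C_{g,h}}\ll\norm{C_{j,h}}\ll X^{\lambda\tau}$.
\end{proposition}

\begin{proof}
By \eqref{eq:det1} and \eqref{eq:table}, the integer $\det(C_{h,i},C_{i,j})$ is
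$\cO(X^{0.245-\tau})$, so it is zero. As both points are non-zero, we may write
$C_{h,i}=uA$ and $C_{i,j}=vA$ with $A$ primitive and $uv\neq0$. Since
$L(A)\le L(C_{h,i})\ll X^{-\tau}$, Proposition \ref{not:prop} (i) gives
\begin{equation}
\label{eq:A}
 \norm{A}\gg L(A)^{-\lambda}\gg X^{\lambda\tau}.
\end{equation}
As $|u|\,\norm{A}\ll X^{0.205}$ and $2\lambda\tau>0.222$, it follows that
$|u|=o(\norm{A})$.

Let $\uw$ be the exterior product of a basis of $U_h\cap\bZ^4$. Since $U_h=U_i$,
there are non-zero integers $p$ and $s$ with
\[
 \ux_g\wedge\ux_h\wedge\ux_i=p\uw \et \ux_j\wedge\ux_h\wedge\ux_i=s\uw.
\]
By \eqref{eq:wedge} and \eqref{eq:L}, both products have norm
$\ll X^{\theta-1}\asymp\norm{\uw}$, because
$\theta-\lambda-\lambda\theta=\gamma-\lambda\theta-\lambda\gamma=\theta-1$.
Therefore
\begin{equation}
\label{eq:ps}
 |p|\asymp|s|\asymp1 \et p\ux_j-s\ux_g\in\langle\ux_h,\ux_i\rangle_\bR.
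\end{equation}

Applying $C(\ux_h,\cdot\,)$, we see that $pC_{h,j}-sC_{h,g}$ is a multiple of
$A$. Besides, \eqref{eq:id2} for $(\ux,\uy,\uz)=(\ux_i,\ux_j,\ux_h)$ reads
$v\det(A,C_{h,j})=u\det(A,C_{j,i})$. Hence
\[
 sv\det(A,C_{h,g})=pu\det(A,C_{j,i}).
\]
By \eqref{eq:det2} and Corollary \ref{first:cor}, both determinants have absolute
value $\asymp\norm{A}$, and so $|u|\asymp|v|$. The same equality shows that
$svC_{h,g}-puC_{j,i}$ is an integer multiple of the primitive point $A$. Its
norm is $\ll|u|=o(\norm{A})$, so it is zero. Writing $E=C_{h,g}$, we thus have
\[
 C_{j,i}=\rho E\quad\text{where}\quad \rho=sv/(pu).
\]

Consider now the alternating trilinear form
$D(\ux,\uy,\uz)=\det(E*\ux,E*\uy,E*\uz)$. Two applications of \eqref{eq:id3}
give
\begin{align*}
 D(\ux_h,\ux_g,\ux_i)&=-u\det(E,A)\det(E,C_{g,h}),\\
 \rho^3D(\ux_j,\ux_i,\ux_h)&=-\rho^2v\det(E,A)\det(E,C_{j,h}),
\end{align*}
while \eqref{eq:ps} gives $pD(\ux_j,\ux_i,\ux_h)=sD(\ux_h,\ux_g,\ux_i)$. Since
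$\det(E,A)\ne0$, we conclude that
\[
 \det(E,C_{j,h})=(s/p)^2\det(E,C_{g,h}).
\]
By \eqref{eq:det2} and Corollary \ref{first:cor}, the right hand side has
absolute value $\asymp\norm{C_{g,h}}$. The left hand side is
$\cO(\norm{C_{j,h}})$, and $\norm{C_{j,h}}\ll X^{\lambda\tau}$ by
\eqref{eq:table}.
\end{proof}

\section{The special indices}
\label{sec:alt}

Pairing a minimal point with a product of integer polynomials is a familiar
device, used for example in \cite{Ba}. Here we apply it to the cube of the
linear polynomial attached to the point $A$ of Proposition \ref{alg:prop}.

\begin{lemma}
\label{alt:lemma}
The points $C_{g,h}$ and $C_{h,i}$ are linearly independent.
\end{lemma}

\begin{proof}
Otherwise, $C_{g,h}=wA$ for a non-zero integer $w$. Proposition \ref{alg:prop}
and \eqref{eq:A} then give
\[
 |w|\,\norm{A}\ll X^{\lambda\tau}\ll L(A)^{-\lambda}\ll\norm{A}.
\]
Hence $|w|\asymp1$, $\norm{A}\asymp X^{\lambda\tau}$ and
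$L(A)\asymp X^{-\tau}$. Since $L(C_{g,h})\asymp X_g/X$, we also get
$X_g\asymp X^{1-\tau}$. Form the integer
\[
 N=A*(A*(A*\ux_g)).
\]
As $A*(1,\xi,\dots,\xi^n)=-(\Delta A)(1,\xi,\dots,\xi^{n-1})$ and
$\ux_g=x_{g,0}(1,\xi,\xi^2,\xi^3)+\cO(L_g)$, we have
\[
 N=-x_{g,0}(\Delta A)^3+\cO(\norm{A}^3L_g).
\]
The main term has absolute value $\asymp X^{1-4\tau}=X^{-0.049\ldots}$, whereas
the error term is $\ll X^{3\lambda\tau-\lambda}=X^{-0.090\ldots}$. So
$0<|N|<1$, which is absurd.
\end{proof}

\begin{proposition}
\label{alt:prop}
We have $\norm{C_{h,i}}\gg X^{\tau/\gamma}$, and the index $f$ is special.
\end{proposition}

\begin{proof}
By the lemma, \eqref{eq:det1}, Corollary \ref{first:cor} and Proposition
\ref{alg:prop}, we have
\[
 1\le|\det(C_{g,h},C_{h,i})|\ll X^{\lambda\tau-\tau}+\norm{C_{h,i}}X_g/X,
\]
and so $\norm{C_{h,i}}X_g\gg X$. Since $X_g\ll X^{\theta/\gamma}$ and
$1-\theta/\gamma=\tau/\gamma$, the first assertion follows. Since
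$\norm{C_{h,i}}\ll X^{0.205}$, we also get $X_g\gg X^{0.795}$. If $f$ were in
$J$, Proposition \ref{not:prop} (iv) would give
$X_g\ll X_{g+1}^{\theta(1-\lambda)}\le X^{0.781}$. Thus $f\notin J$. As
$g\in J$, this means that $f$ is special.
\end{proof}

\begin{corollary}
\label{alt:cor}
We have
\[
 X_h^{\tau/\gamma^2}\ll\norm{C_{g,h}}\ll X_h^{\lambda\tau}
 \et L(C_{g,h})\asymp X_h^{-\tau/\gamma}.
\]
\end{corollary}

\begin{proof}
The upper bound for the norm is in Proposition \ref{alg:prop}. Since $f$ is
special, the preceding results apply with $(f,g,h)$ in the role of $(h,i,j)$.
They give $X_h\asymp X_f^\gamma$,
$\norm{C_{g,h}}\asymp\norm{C_{f,g}}\gg X_f^{\tau/\gamma}$ and
$L(C_{g,h})\asymp X_f^{-\tau}$.
\end{proof}

\section{Final contradiction}
\label{sec:final}

There are infinitely many special indices and, by Proposition \ref{alt:prop},
going back two steps in $I$ from a large one leads to another one. So there are
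arbitrarily large consecutive elements
\[
 g<h<i<j<k<l<m<n
\]
of $I$ with $h$, $j$, $l$ and $n$ special. We show that the integer
\[
 d=\det(C_{j,h},C_{i,h})
\]
satisfies incompatible bounds in terms of $X=X_h$.

Formula \eqref{eq:id2} for $(\ux,\uy,\uz)=(\ux_i,\ux_h,\ux_j)$ gives
$d=\det(C_{h,i},C_{j,i})$, and $C_{j,i}$ is bounded. Using Proposition
\ref{alg:prop}, and then Corollary \ref{alt:cor} at the special index $j$, we
obtain
\begin{equation}
\label{eq:dup}
 |d|\ll\norm{C_{h,i}}\asymp\norm{C_{i,j}}\ll X_j^{\lambda\tau}
 \asymp X^{\lambda^2}\le X^{0.181}.
\end{equation}

For the lower bound, we compare $C_{h,j}$ with $C_{m,n}$, as Roy does at the end
of \cite[\S8]{R2025}. Since $X_n\asymp X^{\gamma^3}$ and $\gamma\tau=\lambda$,
Corollary \ref{alt:cor} at the special index $n$ gives
\[
 X^{\lambda}\ll\norm{C_{m,n}}\ll X^{\gamma^2\lambda^2}\le X^{0.472}
 \et L(C_{m,n})\asymp X^{-\gamma\lambda}\le X^{-0.686}.
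\]
By \eqref{eq:det1} and \eqref{eq:table}, it follows that
\[
 |\det(C_{h,j},C_{m,n})|\ll X^{0.468-0.686}+X^{0.472-0.506}=o(1).
\]
So this integer is zero, and therefore
\[
 L(C_{h,j})=\frac{\norm{C_{h,j}}\,L(C_{m,n})}{\norm{C_{m,n}}}
 \ll X^{0.468-0.686-0.424}=X^{-0.642}.
\]
As $X_j/X_h\asymp X^{1/\gamma}\le X^{0.619}$, formula \eqref{eq:recip} shows that
$L(C_{j,h})=o(1)$. Moreover, Proposition \ref{alg:prop} and Corollary
\ref{alt:cor} give
\[
 \norm{C_{j,h}}\gg\norm{C_{g,h}}\gg X^{\tau/\gamma^2}\ge X^{0.100}.
\]
Next, we have $L(C_{h,i})\asymp L(C_{i,j})\asymp X^{-\tau}$ by Proposition
\ref{alg:prop} and Corollary \ref{first:cor}. So \eqref{eq:recip} gives
$L(C_{i,h})\asymp X^{\theta-1-\tau}$. This matches the upper bound for
$\norm{C_{i,h}}$ in \eqref{eq:table}, whence
\[
 L(C_{i,h})\asymp\norm{C_{i,h}}\asymp X^{\theta-1-\tau}\ge X^{0.093}.
\]
We may thus apply \eqref{eq:det2} to $C_{j,h}$ and $C_{i,h}$, and we find
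\[
 |d|\asymp\norm{C_{j,h}}\,\norm{C_{i,h}}\gg X^{0.193}.
\]
For large $h$, this contradicts \eqref{eq:dup}. Hence $\lambda\neq\lambda_3$, and
Theorem \ref{thm} is proved. \qed

\end{document}
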